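\documentclass[12pt,leqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\Da}{\partial_{t}^{\alpha}}
\newcommand{\cA}{\mathcal{A}}

\begin{document}

\title[Parabolic decay without iteration]{Parabolic decay for time-fractional equations without iteration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Ignat's estimate $\|u(t)\|_{L^\infty}\le C\lambda^{-1/2}\|u_0\|_{L^1}t^{-\alpha/2}$, and of its $L^p$ versions, for weak solutions of $\partial_t^\alpha(u-u_0)-(a(t,x)u_x)_x+(F(t,x,u))_x=Q(t,x,u)$ on the real line, with a bounded measurable coefficient $a\ge\lambda$.
The function $tu$ solves an equation with zero datum and a source that is controlled by the mass. One energy estimate for this equation, with the density $r^2+r^4+\dots+r^{2N}$, gives the $L^\infty$ bound.
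The proof starts from the definition of weak solution and needs no iteration, barriers or approximate problems. It shows that one can take $C=4$ for all $0<\alpha<1$.
\end{abstract}

\maketitle

\section{Introduction}

Let $0<\alpha<1$. This note is concerned with the equation
\begin{equation}\label{eq:general}
\Da(u-u_0)-\big(a(t,x)u_x\big)_x+\big(F(t,x,u)\big)_x=Q(t,x,u),\qquad t>0,\ x\in\rr .
\end{equation}
Here $\Da v=\partial_t(g_{1-\alpha}\ast v)$ is the Riemann--Liouville derivative, with
\[
g_\beta(t)=\frac{t^{\beta-1}}{\Gamma(\beta)}\quad(\beta>0),\qquad (g\ast v)(t)=\int_0^tg(t-s)v(s)\,ds .
\]
The structural conditions are $0<\lambda\le a\le\Lambda$, $\sigma\,\partial_xF(t,x,\sigma)\ge0$ and $\sigma\,Q(t,x,\sigma)\le0$. The full hypotheses (A), (F), (Q) and the notion of weak solution are those of \cite{Ignat}, and they are recalled in Section~\ref{sec:weak}. We call
\[
M:=\|u_0\|_{L^1(\rr)}
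\]
the mass. Our purpose is to give a simpler proof of the main result of Ignat \cite[Theorem~1.1]{Ignat}, which we obtain with an explicit constant.

\begin{theorem}[Parabolic decay]\label{thm:main}
Under the hypotheses \textup{(A)}, \textup{(F)} and \textup{(Q)}, every weak solution of \eqref{eq:general} with datum $u_0\in L^1\cap L^\infty(\rr)$ satisfies
\[
\|u(t)\|_{L^p(\rr)}\le C(\alpha)^{1-\frac1p}\lambda^{-\frac12(1-\frac1p)}M\,t^{-\frac\alpha2(1-\frac1p)}
\]
for a.e.\ $t>0$ and all $1\le p\le\infty$, where
\[
C(\alpha)=\frac{\sqrt8}{\Gamma(2-\alpha)\,\Gamma(1+\alpha)^{1/2}}<4 .
\]
\end{theorem}

The proof rests on two observations, which we describe formally for the equation $\Da(u-u_0)-u_{xx}=0$. The first one is that $v=tu$ solves
\[
\Da v-v_{xx}=f,\qquad f=tg_{1-\alpha}\,u_0+\alpha\,g_{1-\alpha}\ast u .
\]
The datum of $v$ is zero, and $\|f(t)\|_{L^1(\rr)}\le Mg_{2-\alpha}(t)$ because $\|u(t)\|_{L^1(\rr)}\le M$. The decay of $u$ thus becomes a bound for $v$ on a fixed interval $(0,T)$. After multiplying $v$ by a constant, we have to show that $|v|\le1$ whenever $\|f(t)\|_{L^1(\rr)}\le b$, with $b$ a small multiple of $T^{-\alpha/2}$.

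The second observation is that one energy estimate gives this bound, if its density blows up at $\pm1$. Let
\[
\eta(r)=\frac{r^2}{1-r^2}=r^2+r^4+\cdots,\qquad E=\int_\rr\eta(v)\,dx,\qquad D=\int_\rr\eta''(v)\,v_x^2\,dx .
\]
Since $|\eta'|$ blows up like $\eta^2$, an inequality of Agmon type gives $\|\eta'(v)\|_{L^\infty(\rr)}\le4+2ED$. Testing the equation with $\eta'(v)$, we find
\[
\Da E+D\le b\,(4+2ED).
\]
Hence $\Da E\le4b$ as long as $2bE\le1$. As $E$ starts from zero, it stays below $1/(2b)$ up to time $T$, and this forces $|v|\le1$. In the actual proof $\eta$ is replaced by the partial sums of its series.

For \eqref{eq:general} with $F=Q=0$, Kemppainen, Siljander, Vergara and Zacher \cite{KSVZ} proved the $L^2$ rate $t^{-\alpha/5}$, and they asked whether it is optimal for rough coefficients, the rate for $a\equiv1$ being $t^{-\alpha/4}$. Theorem~\ref{thm:main}, which settles this question on the line, was proved in \cite{Ignat} as follows. The kernel $g_{1-\alpha}$ is replaced by its Yosida approximations, which are estimated through Mittag-Leffler functions. The regularized problems are solved, their solutions are bounded in $L^1$, and they are shown to converge to $u$ by compactness and uniqueness. Their decay comes from an induction on the $L^{2^m}$ norms, with Nash's inequality and a comparison with a barrier at each stage. We know of no other proof. None of these steps is needed here, and we prove the $L^1$ bound as well. Moreover, our constant stays bounded as $\alpha\to1$, unlike the one produced by that induction.

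Several ingredients are borrowed. From \cite{Ignat} we take the idea of estimating the datum term by the mass times a supremum norm, which Agmon's inequality allows to absorb, and the computation of Lemma~\ref{lem:coercive}. The commutator of a fractional integral with the multiplication by $t$ was used by McLean, Mustapha, Ali and Knio \cite[Sections~2 and~3]{MMAK} to obtain $L^2$ estimates for $tu$ in linear problems. Lemma~\ref{lem:convex} is a version of a known convexity inequality, see \cite{Zacher08} for regular kernels and \cite{LL} for the Caputo derivative and the use of mollifiers. Summing integrals of powers in a series goes back at least to Trudinger \cite{Trudinger}, and entropies that are singular at a finite level are used to obtain $L^\infty$ bounds for cross-diffusion systems \cite{Jungel}. Our contribution is the reduction to a problem with an $L^1$ source, combined with Lemma~\ref{lem:sum}. No result of these papers is assumed below.

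Theorem~\ref{thm:main} is an a priori estimate, so the existence and uniqueness of weak solutions \cite[Theorem~3.12]{Ignat} are neither used nor reproved. We also leave aside the faster rates found in \cite{Ignat} for the flux $|u|^{q-1}u$, $1<q<2$.

Section~\ref{sec:prelim} contains two elementary inequalities. Section~\ref{sec:weak} recalls the setting and writes \eqref{eq:general} in integral form. The proof of Theorem~\ref{thm:main} is in Section~\ref{sec:energy}.

\section{Preliminaries}\label{sec:prelim}

The two lemmas of this section do not involve the equation. We use freely that $g_\beta\ast g_\gamma=g_{\beta+\gamma}$, $g_1=1$ and $tg_\beta=\beta g_{1+\beta}$. The duality between $H^{-1}(\rr)$ and $H^1(\rr)$ is denoted by $\langle\cdot,\cdot\rangle$. Since $H^1(\rr)\subset L^\infty(\rr)$, we have $L^1(\rr)\subset H^{-1}(\rr)$. An \emph{entropy} is a convex function $\eta\in C^2(\rr)$ with $\eta(0)=\eta'(0)=0$.

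\subsection{Fractional integrals and convexity}
The first lemma replaces the chain rule in time.

\begin{lemma}\label{lem:convex}
Let $\eta$ be an entropy, $f\in L^1(0,T;L^1(\rr))$ and $z\in L^2(0,T;H^{-1}(\rr))$. If $v=g_\alpha\ast(f-z)$ belongs to $L^2(0,T;H^1(\rr))\cap L^\infty((0,T)\times\rr)$, then
\[
\int_\rr\eta(v)\,dx\le g_\alpha\ast\big\langle f-z,\eta'(v)\big\rangle\qquad\text{a.e.\ in }(0,T).
\]
\end{lemma}

\begin{proof}
\emph{Step 1. Scalar functions.} Let $y\in C^1([0,T])$ with $y(0)=0$, and fix $t\in(0,T]$. The function
\[
B(s)=\eta(y(s))-\eta(y(t))-\eta'(y(t))\big(y(s)-y(t)\big)
\]
is nonnegative, of class $C^1$, and vanishes at $s=t$. An integration by parts gives
\[
(g_{1-\alpha}\ast B')(t)=-g_{1-\alpha}(t)B(0)+\int_0^tg_{1-\alpha}'(t-s)B(s)\,ds\le0 .
\]
This says that $g_{1-\alpha}\ast(\eta(y))'\le\eta'(y)\,(g_{1-\alpha}\ast y')$ on $(0,T]$. Convolving with $g_\alpha$, we get
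\begin{equation}\label{eq:scalar}
\eta(y)\le g_\alpha\ast\big[\eta'(y)\,(g_{1-\alpha}\ast y')\big].
\end{equation}

\emph{Step 2. Mollification in time.} Take $0\le\varrho\in C_c^\infty(0,1)$ with integral one, and set $\varrho_n=n\varrho(n\,\cdot)$ and $v_n=\varrho_n\ast v$. Then $v_n\in C^1([0,T];H^1(\rr))$, $v_n(0)=0$, and
\[
g_{1-\alpha}\ast\partial_tv_n=\varrho_n'\ast1\ast(f-z)=\varrho_n\ast(f-z).
\]
We apply \eqref{eq:scalar} to $y=v_n(\cdot,x)$ and integrate in $x$. Both factors in the bracket are bounded in $L^2(\rr)$ on $[0,T]$, so Fubini's theorem gives
\begin{equation}\label{eq:mollified}
\int_\rr\eta(v_n)\,dx\le g_\alpha\ast\big\langle\varrho_n\ast f-\varrho_n\ast z,\eta'(v_n)\big\rangle .
\end{equation}
The functions $v_n$ are uniformly bounded, and they tend to $v$ in $L^2(0,T;H^1(\rr))$ and, along a subsequence, a.e. Hence $\eta(v_n)\to\eta(v)$ in $L^1(0,T;L^1(\rr))$, and $\eta'(v_n)\to\eta'(v)$ boundedly a.e.\ and in $L^2(0,T;H^1(\rr))$. Also $\varrho_n\ast f\to f$ in $L^1(0,T;L^1(\rr))$ and $\varrho_n\ast z\to z$ in $L^2(0,T;H^{-1}(\rr))$. Thus both sides of \eqref{eq:mollified} converge in $L^1(0,T)$ to those of the desired inequality.
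\end{proof}

\subsection{An inequality for geometric sums}
The next lemma takes the place of the iteration. What matters is that its constants do not depend on $N$.

\begin{lemma}\label{lem:sum}
Let $N\ge1$ and $\eta(r)=\sum_{j=1}^Nr^{2j}$. For every $w\in H^1(\rr)$,
\[
\|\eta'(w)\|_{L^\infty(\rr)}\le4+2\int_\rr\eta(w)\,dx\int_\rr\eta''(w)\,w_x^2\,dx .
\]
\end{lemma}

\begin{proof}
Since $2|r|^{2j-1}\le r^{2j-2}+r^{2j}$,
\begin{equation}\label{eq:growth}
|\eta'(r)|\le2\sum_{j=0}^N(j+1)r^{2j}\le2\Big(\sum_{j=0}^Nr^{2j}\Big)^2=2\big(1+\eta(r)\big)^2\le4+4\eta(r)^2 .
\end{equation}
By the Cauchy--Schwarz inequality and $j\le2j-1$,
\[
\eta'(r)^2=\Big(\sum_{j=1}^Nr^j\cdot2jr^{j-1}\Big)^2\le\eta(r)\sum_{j=1}^N4j^2r^{2j-2}\le2\eta(r)\eta''(r).
\]
As $\eta(w)\in W^{1,1}(\rr)$, it follows that
\[
4\|\eta(w)\|_{L^\infty(\rr)}^2\le\Big(\int_\rr|\eta'(w)\,w_x|\,dx\Big)^2\le2\int_\rr\eta(w)\,dx\int_\rr\eta''(w)\,w_x^2\,dx .
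\]
We insert this in \eqref{eq:growth}.
\end{proof}

\section{Weak solutions}\label{sec:weak}

We now recall the setting of \cite[Section~3.4]{Ignat}. There are constants $0<\lambda\le\Lambda$ and $L_R$, $R>0$, for which the following conditions hold whenever $|\sigma|,|\sigma'|\le R$.
\begin{itemize}
\item[(A)] The function $a:(0,\infty)\times\rr\to[\lambda,\Lambda]$ is measurable.
\item[(F)] The flux $F$ is measurable in $t$ and, for a.e.\ $t$, of class $C^1$ in $(x,\sigma)$, with
\[
F(t,x,0)=0,\qquad|\partial_\sigma F|\le L_R,\qquad|\partial_xF|\le L_R|\sigma|,\qquad\sigma\,\partial_xF\ge0 .
\]
\item[(Q)] The reaction term $Q$ is measurable in $(t,x)$, with
\[
Q(t,x,0)=0,\qquad|Q(t,x,\sigma)-Q(t,x,\sigma')|\le L_R|\sigma-\sigma'|,\qquad\sigma\,Q\le0 .
\]
\end{itemize}
For $w,\zeta\in H^1(\rr)$ we set
\[
\langle\cA(t)w,\zeta\rangle=\int_\rr\big(a\,w_x\zeta_x-F(t,x,w)\zeta_x-Q(t,x,w)\zeta\big)\,dx ,
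\]
and we write $\cA u$ for the function $t\mapsto\cA(t)u(t)$.

\begin{definition}\label{def:weak}
Given $u_0\in L^1\cap L^\infty(\rr)$, we call $u\in L^\infty((0,\infty)\times\rr)$ a \emph{weak solution} of \eqref{eq:general} if, for all $T>0$, it belongs to $L^2(0,T;H^1(\rr))$ and
\[
\int_0^T\Big(-\big\langle g_{1-\alpha}\ast(u-u_0),\partial_t\varphi\big\rangle+\langle\cA u,\varphi\rangle\Big)\,dt=0
\]
whenever $\varphi\in C^1([0,T];H^1(\rr))$ and $\varphi(T)=0$.
\end{definition}

A weak solution is bounded, so $|F(t,x,u)|+|Q(t,x,u)|\le C|u|$ and $\cA u\in L^2(0,T;H^{-1}(\rr))$. The test functions $\varphi=\zeta(x)\int_t^T\theta(s)\,ds$, with $\zeta\in H^1(\rr)$ and $\theta\in C([0,T])$, show that $g_{1-\alpha}\ast(u-u_0)+1\ast\cA u=0$. Therefore, in $L^1(0,T;H^{-1}(\rr))$,
\begin{equation}\label{eq:volterra}
g_{1-\alpha}\ast u=1\ast h,\qquad u=g_\alpha\ast h,\qquad\text{where}\quad h=g_{1-\alpha}\,u_0-\cA u .
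\end{equation}
The second identity is obtained by convolving the first one with $g_\alpha$ and differentiating.

The signs of $\partial_xF$ and $Q$ are used only in the following lemma. For powers $\phi$ it is \cite[Lemma~3.11]{Ignat}, and the proof is the same.

\begin{lemma}\label{lem:coercive}
For a.e.\ $t$, all $w\in H^1(\rr)$ and all nondecreasing $\phi\in C^1(\rr)$ with $\phi(0)=0$,
\[
\langle\cA(t)w,\phi(w)\rangle\ge\lambda\int_\rr\phi'(w)\,w_x^2\,dx .
\]
\end{lemma}

\begin{proof}
We have $a\ge\lambda$ and $Q(t,x,w)\phi(w)\le0$, so only the flux has to be examined. Let $G(x,s)=\int_0^s\phi'(\sigma)F(t,x,\sigma)\,d\sigma$. By (F), $G\in C^1(\rr^2)$, $\partial_xG\ge0$, and $|G|+|\partial_xG|+|s\,\partial_sG|\le Cs^2$ for $|s|\le\|w\|_{L^\infty(\rr)}$. Thus $G(\cdot,w)\in W^{1,1}(\rr)$, and integrating its derivative over $\rr$ we find
\[
-\int_\rr F(t,x,w)\,\phi'(w)\,w_x\,dx=\int_\rr(\partial_xG)(x,w)\,dx\ge0 .\qedhere
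\]
\end{proof}

\section{The energy method}\label{sec:energy}

We use a single energy inequality twice: for $u$ it gives the $L^1$ bound, and for $tu$ it gives the $L^\infty$ bound.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $T>0$. Let $\mu(t)=1$ or $\mu(t)=ct$ with $c>0$, and suppose that $v=\mu u$ satisfies
\begin{equation}\label{eq:v}
v=g_\alpha\ast(f-\mu\,\cA u),\qquad f\in L^1(0,T;L^1(\rr)).
\end{equation}
For an entropy $\eta$ we put
\[
E(t)=\int_\rr\eta(v(t))\,dx,\qquad D(t)=\int_\rr\eta''(v(t))\,v_x^2(t)\,dx .
\]
Lemma~\ref{lem:coercive} with $\phi(\sigma)=\mu(t)\eta'(\mu(t)\sigma)$ gives $\langle\mu\,\cA u,\eta'(v)\rangle\ge\lambda D$. Hence, by Lemma~\ref{lem:convex},
\begin{equation}\label{eq:energy}
E\le g_\alpha\ast\psi\quad\text{a.e.\ in }(0,T),\qquad \psi(t):=\|f(t)\|_{L^1(\rr)}\|\eta'(v(t))\|_{L^\infty(\rr)}-\lambda D(t).
\end{equation}

\emph{Step 1. The $L^1$ bound.}
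By \eqref{eq:volterra}, identity \eqref{eq:v} holds with $\mu=1$ and $f=g_{1-\alpha}\,u_0$. For $\eta(r)=(r^2+k^{-2})^{1/2}-k^{-1}$, $k\in\mathbb N$, we have $|\eta'|\le1$, and \eqref{eq:energy} gives $E\le M\,g_\alpha\ast g_{1-\alpha}=M$. Letting $k\to\infty$, we obtain from Fatou's lemma
\begin{equation}\label{eq:mass}
\|u(t)\|_{L^1(\rr)}\le M\qquad\text{for a.e.\ }t .
\end{equation}
In particular, we may assume that $M>0$.

\emph{Step 2. The equation for $tu$.}
We multiply $u=g_\alpha\ast h$ by $t$ and split $t=s+(t-s)$ under the integral. Since $tg_\alpha=\alpha\,g_\alpha\ast1$ and $1\ast h=g_{1-\alpha}\ast u$,
\[
tu=g_\alpha\ast(th)+(tg_\alpha)\ast h=g_\alpha\ast\big(th+\alpha\,g_{1-\alpha}\ast u\big).
\]
So $v=ctu$ satisfies \eqref{eq:v} with $f=c\,\big(tg_{1-\alpha}\,u_0+\alpha\,g_{1-\alpha}\ast u\big)$. We define $b>0$ and $c>0$ by
\[
8b^2g_{1+\alpha}(T)=\lambda,\qquad cMg_{2-\alpha}(T)=b .
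\]
Then, by \eqref{eq:mass} and $tg_{1-\alpha}=(1-\alpha)g_{2-\alpha}$,
\[
\|f(t)\|_{L^1(\rr)}\le cMg_{2-\alpha}(t)\le b,\qquad 0<t<T .
\]

\emph{Step 3. The energy stays bounded.}
We apply \eqref{eq:energy} to this function $v$, with $\eta(r)=\sum_{j=1}^Nr^{2j}$. By Lemma~\ref{lem:sum},
\begin{equation}\label{eq:psi}
\psi\le4b+(2bE-\lambda)D\qquad\text{a.e.\ in }(0,T).
\end{equation}
The positive part $\psi_+\le b\|\eta'(v)\|_{L^\infty(\rr)}$ is bounded, because $v$ is. Hence $Z=g_\alpha\ast\psi_+$ is continuous on $[0,T]$, with $Z(0)=0$, and $E\le Z$ a.e. Suppose that $Z$ reaches the value $\lambda/(2b)$ for the first time at some $t_0<T$. Then \eqref{eq:psi} gives $\psi_+\le4b$ a.e.\ in $(0,t_0)$, and
\[
Z(t_0)\le4b\,g_{1+\alpha}(t_0)<4b\,g_{1+\alpha}(T)=\frac{\lambda}{2b},
\]
a contradiction. Consequently, for a.e.\ $t\in(0,T)$ and all $N\ge1$,
\[
\sum_{j=1}^N\int_\rr v(t)^{2j}\,dx\le\frac\lambda{2b}.
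\]
The left-hand side is at least $N$ times the measure of $\{|v(t)|\ge1\}$. This set is therefore null, and $\|v(t)\|_{L^\infty(\rr)}\le1$.

\emph{Step 4. Conclusion.}
We have shown that, for a.e.\ $t\in(0,T)$,
\[
t\,\|u(t)\|_{L^\infty(\rr)}\le\frac1c=Mg_{2-\alpha}(T)\Big(\frac{8g_{1+\alpha}(T)}\lambda\Big)^{1/2}=C(\alpha)\lambda^{-1/2}M\,T^{1-\alpha/2}.
\]
For a.e.\ $t>0$ this holds for all rational $T>t$, and letting $T\downarrow t$ we get the case $p=\infty$. The remaining cases follow from \eqref{eq:mass} and
\[
\|u(t)\|_{L^p(\rr)}\le\|u(t)\|_{L^1(\rr)}^{1/p}\|u(t)\|_{L^\infty(\rr)}^{1-1/p}.
\]
Finally, $C(\alpha)<4$ because $\Gamma>0.88$ on $[1,2]$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{Ignat}
L.~I. Ignat, \emph{Energy methods and optimal decay for time-fractional equations}, preprint (2026), arXiv:2611.07185.

\bibitem{Jungel}
A.~J\"ungel, \emph{The boundedness-by-entropy method for cross-diffusion systems}, Nonlinearity \textbf{28} (2015), 1963--2001.

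\bibitem{KSVZ}
J.~Kemppainen, J.~Siljander, V.~Vergara and R.~Zacher, \emph{Decay estimates for time-fractional and other non-local in time subdiffusion equations in $\mathbb R^d$}, Math. Ann. \textbf{366} (2016), 941--979.

\bibitem{LL}
L.~Li and J.-G. Liu, \emph{A generalized definition of Caputo derivatives and its application to fractional ODEs}, SIAM J. Math. Anal. \textbf{50} (2018), 2867--2900.

\bibitem{MMAK}
W.~McLean, K.~Mustapha, R.~Ali and O.~Knio, \emph{Well-posedness of time-fractional advection-diffusion-reaction equations}, Fract. Calc. Appl. Anal. \textbf{22} (2019), 918--944.

\bibitem{Trudinger}
N.~S. Trudinger, \emph{On imbeddings into Orlicz spaces and some applications}, J. Math. Mech. \textbf{17} (1967), 473--483.

\bibitem{Zacher08}
R.~Zacher, \emph{Boundedness of weak solutions to evolutionary partial integro-differential equations with discontinuous coefficients}, J. Math. Anal. Appl. \textbf{348} (2008), 137--149.

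\end{thebibliography}

\end{document}
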